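# Optimal Bounds on Kaon Weak Form Factors from Charge Form Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K_{l3}$ form factor $f_+(t)$ is bounded in terms of the pion and kaon charge form factors. The bounds hold in QCD at leading order in $1/N_c$, to all orders in the quark masses, and need no model of the wave functions. They are the strongest that current algebra and the absence of exotic states allow. They replace $f_+(0)\le1$ by a strictly smaller limit, fix the sign and size of the correction to Sirlin's theorem, and confine the slope from both sides. With $\rho$ and $\phi$ poles for the charge form factors, and no ansatz for $f_+$, we obtain $f_+(0)\le0.9855$, and $0.0190\le\lambda_+\le0.0247$ if $f_+(0)\ge0.968$. The first limit conflicts with the standard large-$N_c$ resonance estimate, 0.998. Corrections at $N_c=3$ are also discussed.

PACS number(s): 11.15.Pg, 11.55.Hx, 13.20.Eb, 13.40.Gp

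## I. Introduction

Afanasev and Buck [1] showed that quark–meson vertices which describe the pion and kaon charge form factors also predict the $K_{l3}$ parameters, with the result $\lambda_+=0.028$ and $\xi=f_-/f_+=-0.28$. This raises the question of how much of such a prediction is fixed by the charge form factors alone, whatever the dynamics. We answer it for $f_+$ in the limit of a large number of colours.

The closest model-independent results are the following. The deviation of $f_+(0)$ from unity is of second order in $SU(3)$ breaking [2], and $f_+(0)\le1$ if exotic intermediate states are neglected [3]. Sirlin's theorem [4] relates $f_+(t)$ to the charge form factors up to a second-order remainder. That remainder is known to two loops in Chiral Perturbation Theory (CPT), except at $t=0$ [5], but to our knowledge it has not been bounded to all orders. Unitarity bounds [6] correlate the slope and curvature tightly, but leave $\lambda_+$ itself between roughly $-0.05$ and $0.08$. At large $N_c$, the recent form factor bootstrap [7] treats the chiral limit, and $f_+(0)$ has been estimated from a truncated resonance spectrum [8].

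The present work goes past these results with a strictly lower ceiling on $f_+(0)$, an all-orders bound on Sirlin's remainder, and an interval for $\lambda_+$ more than ten times narrower than that of Ref. [6], though on different premises. The neglect of exotics is taken from Ref. [3]. Transverse densities and their positivity are familiar from generalized parton distributions [9]. A qualitative link between meson sizes and the $K$–$\pi$ overlap was noted in Ref. [10]. What is new is the pointwise inequality (6) and the bounds derived from it.

The bounds are exact only at $N_c=\infty$. They do not match the precision of the lattice value $f_+(0)=0.9698(17)$ [11] or of the dispersive fit $\lambda_+=0.0255(3)$ [12], which we use for comparison. A general review of kaon decays is given in Ref. [13].

## II. The Sum Rule

We work in the isospin limit. Label $\pi^+$ and $\bar K^0$ by the flavour $i=u,s$ of the quark that accompanies the $\bar d$. For equal light-front momenta $p'^+=p^+$,

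$$\langle i;p'|\bar q_i\gamma^+q_j|j;p\rangle=2p^+F_{ij}(t),\qquad t=-(\mathbf p'_\perp-\mathbf p_\perp)^2 .\tag{1}$$

The form factor $f_-$ drops out because it multiplies $p^+-p'^+$. Time reversal makes $F_{ij}$ real and symmetric, and

$$F_{uu}=F_\pi,\qquad F_{ss}\equiv F_s=F_{K^+}+2F_{K^0},\qquad F_{us}=f_+ .\tag{2}$$

Here $F_\pi$, $F_{K^+}$ and $F_{K^0}$ are the charge form factors. The second relation uses the Zweig rule, which is exact at $N_c=\infty$.

Two standard results are taken as premises.

**(i) Current algebra** [14]. Let $Q_{ij}(\mathbf k)$ be the null-plane integral of $e^{i\mathbf k\cdot\mathbf x}\bar q_i\gamma^+q_j$, normalized so that $Q_{ii}(0)$ is the quark number. It conserves $p^+$, adds $\mathbf k$ to $\mathbf p_\perp$, and annihilates the vacuum. It obeys $Q_{ij}(\mathbf k)^\dagger=Q_{ji}(-\mathbf k)$ and

$$[Q_{ij}(\mathbf k),Q_{lm}(\mathbf k')]=\delta_{jl}Q_{im}(\mathbf k+\mathbf k')-\delta_{im}Q_{lj}(\mathbf k+\mathbf k').\tag{3}$$

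One-meson matrix elements of Eq. (3) are saturated by hadronic intermediate states. This is the Fubini–Dashen–Gell-Mann sum rule. We apply it to the planar amplitudes, for which it converges because the meson Regge intercepts lie below one.

**(ii) Large-$N_c$ counting** [15]. At leading order only single mesons with quark–antiquark flavour quantum numbers appear as intermediate states. Zweig-forbidden matrix elements vanish, and the singularities of form factors are meson poles.

Let $h$ be a flavour other than $u,d,s$, for instance charm. Take the commutator $[Q_{ih}(-\mathbf k),Q_{hj}(\mathbf k')]$ between the states $\langle i;p^+,-\mathbf k|$ and $|j;p^+,-\mathbf k'\rangle$. On the right of Eq. (3), the term $Q_{hh}$ is Zweig forbidden. On the left, the ordering in which $Q_{ih}$ acts first needs intermediate states with the flavour content $q_iq_j\bar h\bar d$. These are exotic and do not contribute. What remains is

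$$F_{ij}\big(-(\mathbf k-\mathbf k')^2\big)=\sum_nW_n^i(\mathbf k)^*\,W_n^j(\mathbf k'),\qquad 
W^j_n(\mathbf k)=\frac{\langle n;p^+,\mathbf 0|\bar h\gamma^+q_j|j;p^+,-\mathbf k\rangle}{2p^+}.\tag{4}$$

The sum runs over all $h\bar d$ mesons and helicities, including gluonic excitations.

For real $\alpha,\beta$, put $\Phi=\alpha^2F_\pi+2\alpha\beta f_++\beta^2F_s$. For any momenta $\mathbf k_r$ and complex numbers $z_r$, Eq. (4) gives

$$\sum_{r,r'}z_r^*z_{r'}\,\Phi\big(-(\mathbf k_r-\mathbf k_{r'})^2\big)=\sum_n\Big|\sum_rz_r\big[\alpha W^u_n(\mathbf k_r)+\beta W^s_n(\mathbf k_r)\big]\Big|^2\ge0 .$$

By Bochner's theorem, $\Phi$ is the two-dimensional Fourier transform of a finite positive measure. Define the transverse densities $\rho_\pi,\rho_s,\rho_+$ of $F_\pi,F_s,f_+$ by

$$F(-Q^2)=\int d^2b\;\rho(b)\,J_0(Qb).\tag{5}$$

We write them as ordinary functions, as is appropriate for form factors that fall like $1/Q^2$. Then $\alpha^2\rho_\pi+2\alpha\beta\rho_++\beta^2\rho_s\ge0$ for all $\alpha,\beta$. Hence $\rho_\pi$ and $\rho_s$ are probability densities, and

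$$\boxed{\;|\rho_+(b)|\le g(b)\equiv\sqrt{\rho_\pi(b)\,\rho_s(b)}\;}\tag{6}$$

The right side is determined by electromagnetic data.

Equation (6) is also sufficient. Given any $\rho_+$ that obeys it, set $\cos\theta(b)=\rho_+/g$. Choose real orthonormal functions $e_1,e_2$ of the momentum fraction $x$, and take the two-body light-front wave functions

$$\psi_\pi=\sqrt{\rho_\pi}\;e_1(x),\qquad\psi_K=\sqrt{\rho_s}\,\big[\cos\theta\;e_1(x)+\sin\theta\;e_2(x)\big],$$

with measure $dx\,d^2b$. Let $Q_{ij}(\mathbf k)$ change the flavour and multiply by $e^{i\mathbf k\cdot\mathbf b}$. This satisfies Eq. (3) without exotic states and reproduces all three form factors. No stronger restriction can therefore follow from the sum rule. This is the sense in which our bounds are optimal; the pole structure of $f_+$ is not imposed. Every valence light-front quark model of this overlap form obeys Eq. (6) as well.

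The representation extends to time-like $t$. The function $F_\pi$ is analytic for $|t|<M_\rho^2$, so its Taylor coefficients are the moments $\langle b^{2n}\rangle/(4^nn!^2)$ of $\rho_\pi$. By monotone convergence, $\int\rho_\pi I_0(\sqrt t\,b)$ is finite for $t<M_\rho^2$. Thus $\int\rho_\pi e^{Mb}<\infty$ for $M<M_\rho$, and likewise $\int\rho_se^{Mb}<\infty$ for $M<M_\phi$. The Schwarz inequality then shows that

$$f_+(t)=\int d^2b\,\rho_+I_0(\sqrt t\,b),\qquad G(t)\equiv\int d^2b\,g\,I_0(\sqrt t\,b)\tag{7}$$

converge and are analytic for $|t|<(M_\rho+M_\phi)^2/4$. This covers the whole decay region.

## III. Weak Form Factors

The hadronic current for $\bar K^0\to\pi^+l^-\bar\nu$ is $f_+(t)(P_K+P_\pi)^\mu+f_-(t)(P_K-P_\pi)^\mu$. We write $f=f_+(0)>0$ and $\lambda_+=m_{\pi^+}^2f_+'(0)/f$. All integrals below are over $d^2b$.

Integrating Eq. (6) gives the optimal bound on the normalization,

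$$f_+(0)\le G(0)=1-\tfrac12\int\big(\sqrt{\rho_\pi}-\sqrt{\rho_s}\big)^2 .\tag{8}$$

The right side is strictly less than one unless $F_\pi\equiv F_s$. Any difference between the charge form factors forces a minimum Ademollo–Gatto correction.

The amount by which Eq. (8) falls short of equality controls the form factor at all $t$. The density $g-\rho_+$ is nonnegative and has total weight $G(0)-f$. Since $-0.403\le J_0\le1$ and $I_0\ge1$,

$$\begin{aligned}-0.403\,[G(0)-f]\le G(t)-f_+(t)&\le G(0)-f&&(t\le0),\\ G(t)-f_+(t)&\ge G(0)-f&&(t\ge0).\end{aligned}\tag{9}$$

For the slope, $4f_+'(0)=\int b^2\rho_+=\mu f+\int(b^2-\mu)\rho_+$ for any real $\mu$. Equation (6) therefore gives

$$\max_\mu\Big[\mu f-\int|b^2-\mu|\,g\Big]\le4f_+'(0)\le\min_\mu\Big[\mu f+\int|b^2-\mu|\,g\Big].\tag{10}$$

Both ends are attained. Take $\rho_+=\mp g\,\mathrm{sign}(b^2-\mu)$, with $\mu$ fixed by $\int\rho_+=f$, which is possible by continuity. Replacing $b^2$ by $I_0(\sqrt t\,b)$ gives the optimal bounds on $f_+(t)$ in the same way.

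Let $r_\pi$ and $r_s$ be the radii of $F_\pi$ and $F_s$, so that $r^2=6F'(0)=\frac32\langle b^2\rangle$. The Schwarz inequality applied to $\int b^2g$ gives

$$f\,\lambda_+\le\tfrac16\,m_{\pi^+}^2\,r_\pi r_s .\tag{11}$$

Next consider Sirlin's combination,

$$D(t)=\tfrac12F_\pi+\tfrac12F_{K^+}+F_{K^0}-f_+=\tfrac12(F_\pi+F_s)-f_+ .$$

Its density is at least $\frac12(\sqrt{\rho_\pi}-\sqrt{\rho_s})^2$ and has total weight $1-f$. All Taylor coefficients of $D$ are therefore nonnegative, and

$$-0.403\,(1-f)\le D(t)\le1-f\quad(t\le0),\qquad 6D'(0)\ge\tfrac12(r_\pi-r_s)^2 ,\tag{12}$$

where the last inequality uses Eq. (11). The violation of Sirlin's theorem at any space-like momentum transfer never exceeds its violation at $t=0$.

For applications it helps to have bounds that need only a few moments. Let $w(b)$ be real. Let $w_\pi,w_s$ be its means and $\sigma_\pi,\sigma_s$ its standard deviations in $\rho_\pi,\rho_s$, and let $w_+=\int w\rho_+/f$. By Eq. (6), the form

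$$\big((\alpha,\beta),(\alpha',\beta')\big)=\int\big[\alpha\alpha'\rho_\pi+(\alpha\beta'+\beta\alpha')\rho_++\beta\beta'\rho_s\big]$$

on pairs of functions is positive semidefinite. The pairs $(w-w_\pi,0)$ and $(-f,1)$ have squared norms $\sigma_\pi^2$ and $1-f^2$, and their product is $f(w_+-w_\pi)$. The Schwarz inequality, and the same argument with $\pi\leftrightarrow s$, give

$$f|w_+-w_\pi|\le\sigma_\pi\sqrt{1-f^2},\qquad f|w_+-w_s|\le\sigma_s\sqrt{1-f^2}.\tag{13}$$

Adding these eliminates $w_+$:

$$f_+(0)\le\Big[1+\Big(\frac{w_\pi-w_s}{\sigma_\pi+\sigma_s}\Big)^2\Big]^{-1/2}.\tag{14}$$

This has the form of Fleming's quantum-mechanical overlap inequality [16].

Two choices of $w$ are useful. For $w=b$, the identity $\int_0^\infty dQ\,[1-J_0(Qb)]/Q^2=b$ expresses everything through space-like data:

$$w_a=\int_0^\infty\frac{dQ}{Q^2}\,[1-F_a(-Q^2)],\qquad\sigma_a^2=\tfrac23r_a^2-w_a^2,\qquad a=\pi,s.\tag{15}$$

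For $w=b^2$, write $F_\pi=1+r_\pi^2t/6+c_\pi t^2+\dots$, so that $\langle b^4\rangle=64c_\pi$. The first inequality in Eq. (13) becomes

$$\Big|\frac{\lambda_+}{m_{\pi^+}^2}-\frac{r_\pi^2}{6}\Big|\le\sqrt{4c_\pi-\frac{r_\pi^4}{36}}\;\frac{\sqrt{1-f^2}}{f}.\tag{16}$$

Finally, $f_-$ is reached through the Callan–Treiman relation [17]. At $\Delta=m_K^2-m_\pi^2$ it states that $f_+(\Delta)+f_-(\Delta)=C$, where $C=f_K/f_\pi+O(m_{u,d})$ and $f_K,f_\pi$ are the decay constants. With Eq. (9), and for $f_+(\Delta)>0$,

$$\xi(\Delta)\ge C/G(\Delta)-1 .\tag{17}$$

## IV. Results

The bounds take closed forms when each charge form factor is a single pole, $F_a=m_a^2/(m_a^2-t)$. We call the two pole masses $m_1$ and $m_2$, and assume nothing about the form of $f_+$. The approximation is well supported for $F_s$, where the fitted $\phi$ residue is within 3% of the single-pole value [18]. Define

$$\bar m=\frac{m_1+m_2}2,\qquad\delta=\frac{m_2-m_1}{m_2+m_1},\qquad Z=(1-\delta^2)^{3/4}.$$

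The densities are $m_a^2K_0(m_ab)/2\pi$. Equation (15) gives $w_a=\pi/(2m_a)$ and $\sigma_a^2=(4-\pi^2/4)/m_a^2$, so Eq. (14) becomes

$$f_+(0)\le\Big[1+\frac{\pi^2}{16-\pi^2}\,\delta^2\Big]^{-1/2}.\tag{18}$$

To bound $g$, note that

$$\sqrt x\,e^xK_0(x)=\int_0^\infty\frac{du}{\sqrt u}\,e^{-u}\sqrt{\frac{x}{2x+u}}$$

is positive and concave in $x$, because the integrand is. The product of its values at $m_1b$ and $m_2b$ is therefore at most the square of its value at $\bar mb$. This gives

$$g(b)\le Z\,\frac{\bar m^2}{2\pi}K_0(\bar mb).\tag{19}$$

The inequalities (9), (10) and (17) remain valid with $g$ replaced by this envelope, and $G(t)$ by $Z\bar m^2/(\bar m^2-t)$. A pole at the mean of the $\rho$ and $\phi$ masses thus emerges from electromagnetic input alone.

In Eq. (10), take $\mu=0$ for the upper limit and $\mu=36/\bar m^2$ for the lower. We use $\int_0^\infty x^3K_0\,dx=4$ and $\int_y^\infty(x^2-y^2)\,xK_0\,dx=2y^2K_2(y)$, with $K_2(6)=1.692\times10^{-3}$. The result is

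$$9-8.061\,\frac Zf\;\le\;\lambda_+\frac{\bar m^2}{m_{\pi^+}^2}\;\le\;\frac Zf .\tag{20}$$

Table 1 evaluates the bounds for three sets of central inputs:

- **(a)** No pole approximation. We use $r_\pi^2=0.429$ fm$^2$ and $c_\pi\le4.0$ GeV$^{-4}$ [19], and $r_s^2=0.359-2(0.060)=0.239$ fm$^2$ [18], in Eqs. (11) and (16). The limit on $f_+(0)$ uses $\lambda_+=0.0255$.
- **(b)** Poles at $M_\rho=775.3$ MeV and $M_\phi=1019.5$ MeV, for which $\delta=0.1361$ and $Z=0.9861$.
- **(c)** Poles at 738 and 989 MeV, which reproduce the radii in (a), for which $\delta=0.1452$ and $Z=0.9841$.

**Table 1.** Bounds on the $K_{l3}$ parameters. Our intervals for $\lambda_+$ hold for any $f_+(0)\ge0.968$. The earlier interval follows from Eq. (44) of Ref. [6] and refers to $N_c=3$.

| | $f_+(0)$ | $\lambda_+$ |
|---|---|---|
| Model of Ref. [1] | not quoted | 0.028 |
| Earlier bounds [3,6] | $\le1$ | about $-0.05$ to $0.08$ |
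| This work (a) | $\le0.9892$ | 0.0178 to 0.0276 |
| This work (b) | $\le0.9855$ | 0.0190 to 0.0247 |
| This work (c) | $\le0.9835$ | 0.0210 to 0.0266 |
| Lattice [11], fit to data [12] | 0.9698(17) | 0.0255(3) |

The measured slope lies inside intervals (a) and (c), and 3% above interval (b). The $\rho$ pole underestimates $r_\pi^2$ by 10%, and the difference between (b) and (c) indicates the error of using physical inputs in a large-$N_c$ formula.

With $C=1.19$ and $\Delta=0.228$ GeV$^2$, Eq. (17) gives $\xi(\Delta)\ge-0.14$ for set (b) and $\xi(\Delta)\ge-0.17$ for set (c). In Ref. [1] the slopes of $f_\pm$ are nearly equal, so a linear extrapolation leaves $\xi(\Delta)\simeq-0.28$, below both limits.

The bound on $f_+(0)$ does not hinge on the pole shape. In set (c), keep the radii fixed, lower $w_\pi$ by 3% and raise $w_s$ by 3%. Equation (14) still gives $f_+(0)\le0.9896$.

The bound also restricts the CPT constants that enter the determination of $V_{us}$. At $N_c=\infty$ one has, to order $p^6$ [8],

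$$f_+(0)=1-\frac{8\Delta^2}{f_\pi^2}\Big(C_{12}+C_{34}-\frac{L_5^2}{f_\pi^2}\Big),\qquad f_\pi\simeq92\text{ MeV}.$$

Take $w=b^2$ in Eq. (14) and go to the chiral limit, with $\gamma=\lim(r_\pi^2-r_s^2)/\Delta$. Then $w_\pi-w_s\to\frac23\gamma\Delta$ and $\sigma^2\to\frac49(144c_\pi-r_\pi^4)$. Comparing terms of order $\Delta^2$ gives

$$C_{12}+C_{34}-\frac{L_5^2}{f_\pi^2}\;\ge\;\frac{f_\pi^2\,\gamma^2}{64\,(144c_\pi-r_\pi^4)} .\tag{21}$$

The resonance estimate of Ref. [8], which keeps scalar and pseudoscalar poles, is $1-f_+(0)=0.002\pm0.002$, apart from $1/N_c$ effects. Table 1 requires at least 0.0108, 0.0145 and 0.0165 for the three sets. With these inputs, that estimate can hold at large $N_c$ only if terms beyond order $p^6$ are several times larger than the leading one. The quark-model estimate of Leutwyler and Roos, $0.016(8)$ [3], is compatible with the bounds.

As a rough comparison with the physical value, one may add the loop terms collected in Ref. [8], $-0.0227+0.0113-0.0020$. The limits (b) and (c) become 0.972 and 0.970, with the matching uncertainty of $\pm0.008$ found there. These are estimates and not bounds. Their closeness to the lattice value suggests that Eq. (8) is nearly saturated.

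A statement about the $K^*$ mass follows as well. Since $f_+$ has a $K^*$ pole, the analyticity domain of Eq. (7) implies

$$M_{K^*}\ge\tfrac12(M_\rho+M_\phi).\tag{22}$$

Related mass inequalities are known from Euclidean positivity, potential models and zero-width duality [20]. The physical $K^*$ masses fall 2–6 MeV short of the right side. This is less than the $\rho$–$\omega$ splitting, which is itself a $1/N_c$ effect.

If $f_+$ is also taken to be a single pole, the limit $b\to0$ of Eq. (6) gives $fM_{K^*}^2\le M_\rho M_\phi$. Combined with Eq. (22), this yields $f_+(0)\le1-\delta^2=0.9815$.

For space-like momentum transfer, set (c) with $f\ge0.968$ gives, at every $Q^2$,

$$-0.017\le f_+(-Q^2)-\frac{0.984}{1+Q^2/(0.863\text{ GeV})^2}\le0.007 .\tag{23}$$

At $N_c=3$ exotic states contribute to the sum rule, and we have no proof of Eq. (6). We can show, however, that the leading long-distance correction, the one-loop Goldstone cloud, obeys it. Let $F_s$ denote the form factor of $\bar s\gamma^\mu s$ itself, which equals $F_{K^+}+F_{K^0}$ at this order. Then [21]

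$$F_\pi=1+2H_{\pi\pi}+H_{KK},\qquad F_s=1+3H_{KK},\qquad f_+=1+\tfrac32(H_{K\pi}+H_{K\eta}).$$

Up to a polynomial in $t$,

$$H_{PQ}=\frac1{32\pi^2f_\pi^2}\int_0^1dx\,\Lambda\ln\Lambda,\qquad\Lambda=xm_P^2+(1-x)m_Q^2-x(1-x)t .$$

Also up to a polynomial, $\Lambda\ln\Lambda=\int_0^\infty\kappa\,d\kappa/(\Lambda+\kappa)$. The integral $\int dx/(\Lambda+\kappa)$ is a two-dimensional bubble. Its density is $k_Pk_Q/\pi$, where $k_P=K_0\big(b\sqrt{m_P^2+\kappa}\big)$. Hence, for $b>0$,

$$\begin{pmatrix}\rho_\pi&\rho_+\\ \rho_+&\rho_s\end{pmatrix}=\int_0^\infty\frac{\kappa\,d\kappa}{32\pi^3f_\pi^2}\begin{pmatrix}2k_\pi^2+k_K^2&\frac32k_K(k_\pi+k_\eta)\\ \frac32k_K(k_\pi+k_\eta)&3k_K^2\end{pmatrix}.\tag{24}$$

Since $k_\eta\le k_K\le k_\pi$, the determinant of the matrix in the integrand is at least $\frac34k_K^2(5k_\pi-k_K)(k_\pi-k_K)\ge0$. The matrix is therefore positive semidefinite, and Eq. (6) holds for the cloud. The short-distance terms, represented in CPT by the polynomials, are not controlled by this argument.

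To summarize, at leading order in $1/N_c$ the transverse density of $f_+$ cannot exceed the geometric mean of two electromagnetic densities. This inequality exhausts the sum rule. It bounds the normalization, slope and space-like behaviour of the $K_{l3}$ form factor, and the correction to Sirlin's theorem, with no model of the quark interaction.
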